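\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sharp effectiveness of SOC]
{A short proof of the sharp effectiveness result of Demailly's strong openness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32U05, 32W05, 32A36, 32D15}
\keywords{strong openness conjecture, multiplier ideal sheaf, sharp effectiveness, H\"ormander's estimate}

\begin{abstract}
We prove Guan's sharp effectiveness result of Demailly's strong openness conjecture by one application of H\"ormander's classical $L^2$ estimate with an explicit weight. A second choice of weight gives Guan's sharp lower bound related to a conjecture of Demailly and Koll\'ar.
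\end{abstract}

\maketitle

\section{Introduction}

For a plurisubharmonic function $\varphi\not\equiv-\infty$, the multiplier ideal sheaf $\mathcal I(\varphi)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-\varphi}$ is locally integrable. Demailly's strong openness conjecture (SOC, see \cite{Dem10}) asserts that
$$\mathcal I(\varphi)=\mathcal I_+(\varphi):=\bigcup_{p>1}\mathcal I(p\varphi).$$
The case $\mathcal I(\varphi)=\mathcal O$ is due to Favre--Jonsson \cite{FJ} in dimension two and to Berndtsson \cite{Bern13} in general. Jonsson--Musta\c{t}\u{a} \cite{JM} settled SOC in dimension two, and Guan--Zhou \cite{GZ15} in every dimension. A recent short proof of this qualitative statement can be found in \cite[Theorem 3.1.14]{Chen}.

Guan--Zhou \cite{GZeff} gave an effective range for $p$, and Guan \cite{Guan} found the sharp one. His proof derives a differential inequality for the minimal $L^2$ integrals on sublevel sets from a twisted $\bar\partial$ estimate. Bao--Guan \cite{BG} gave an approach through optimal $L^2$ extension and the log-plurisubharmonicity of Bergman kernels. Nguyen--Wang \cite{NW} combined Berndtsson's convexity theorem with an asymptotic $L^2$ estimate. The shortest proof we know is that of Takakura \cite{Tak26}. He obtains a sharp Skoda-type division theorem (see also \cite{Tak25}) from the twisted estimate and a system of ODEs, applies it to a family of weights, and integrates over the family. This leaves the following question.

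\medskip
\emph{Does the sharp result follow directly from H\"ormander's classical estimate?}
\medskip

We show that it does. For $0<a<1$ and a negative plurisubharmonic function $\psi$, we apply that estimate once, with the weight
$$(1-a)+ae^{-\psi}-e^{-a\psi},$$
which is the defect in the inequality of arithmetic and geometric means. Its three terms become the three terms of the inequality
\begin{equation}\label{equ:main}
\frac1{1-a}\int_D|\tilde F|^2+\frac1a\int_D|F-\tilde F|^2e^{-\psi}\leq\int_D|F|^2e^{-a\psi},
\end{equation}
where $F$ is a given holomorphic function and $\tilde F$ is a holomorphic function supplied by the Riesz representation theorem (Proposition \ref{prop:split}). Guan's theorem is the case $\psi=p\varphi$, $a=1/p$. The argument uses no twisted estimate, extension or division theorem, cut-off function, or variation of a parameter.

\subsection{The sharp effectiveness result of the strong openness conjecture}

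Throughout, $D\subset\mathbb C^n$ is a pseudoconvex domain containing the origin $o$, $F\not\equiv0$ is holomorphic on $D$, and $\varphi$ is a negative plurisubharmonic function on $D$. Integrals are taken with respect to Lebesgue measure. Put
$$c=c_o^F(\varphi):=\sup\{c'\geq0:\ |F|^2e^{-2c'\varphi}\text{ is integrable near }o\}.$$
If $c<+\infty$, put $J:=\mathcal I_+(2c\varphi)_o=\bigcup_{q>2c}\mathcal I(q\varphi)_o$ and
$$C:=\inf\Big\{\int_D|\tilde F|^2:\ \tilde F\in\mathcal O(D),\ (\tilde F-F,o)\in J\Big\}.$$
If $c=+\infty$, put $C:=\int_D|F|^2$. This is the constant denoted by $C_{F,\mathcal I_+(2c_o^F(\varphi)\varphi)_o}(D)$ in \cite{Guan}. It is always positive (Lemma \ref{lem:positive}).

\begin{Theorem}[Guan \cite{Guan}]\label{thm:effect}
Suppose that $\int_D|F|^2e^{-\varphi}<+\infty$. If $p>1$ and
\begin{equation}\label{equ:range}
\frac p{p-1}>\frac{\int_D|F|^2e^{-\varphi}}{C},
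\end{equation}
then $(F,o)\in\mathcal I(p\varphi)_o$. The function $\frac p{p-1}$ is sharp.
\end{Theorem}

Sharpness is seen from Guan's example. On the unit disc take $F\equiv1$ and $\varphi=\frac2p\log|z|$. Then $J=(z)$, $C=\pi$ and $\int_De^{-\varphi}=\frac{\pi p}{p-1}$. So the two sides of \eqref{equ:range} are equal, while $e^{-p\varphi}=|z|^{-2}$ is not integrable near $o$.

Since $C>0$, condition \eqref{equ:range} holds for all $p$ close to $1$, so the theorem contains SOC. With $K_D$ the Bergman kernel of $D$, the case $F\equiv1$ and Lemma \ref{lem:positive} give the following.

\begin{Corollary}[\cite{Guan}]\label{coro:effect}
If $\int_De^{-\varphi}<+\infty$, $p>1$ and $\frac p{p-1}>K_D(o)\int_De^{-\varphi}$, then $e^{-p\varphi}$ is integrable near $o$.
\end{Corollary}

\begin{Remark}
The closest earlier statement to \eqref{equ:main} that we know is the case of two weights in Takakura's division theorem \cite{Tak25,Tak26}. It bounds the same left-hand side by $\int_D|F|^2(1-a+ae^{\psi})^{-2}$.

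Applying H\"ormander's estimate to a function orthogonal to a Bergman space is the complex analogue of the Brascamp--Lieb variance inequality \cite{BrL}, and is the key step in \cite{Bern06}. The idea of recovering twisted estimates from the classical one, by changing the weight in an orthogonality relation, goes back to Berndtsson--Charpentier \cite{BC}. B{\l}ocki \cite{Bl13} used it to reach an optimal constant. What we add is the choice of the weight and of the function to which the estimate is applied.
\end{Remark}

\subsection{The sharp effectiveness result related to a conjecture of Demailly and Koll\'ar}

The same method proves the second theorem of \cite{Guan}. It is not used in the proof of Theorem \ref{thm:effect}.

\begin{Theorem}[Guan \cite{Guan}]\label{thm:lower}
If $c<+\infty$, then for every $r\in(0,1)$,
$$r^{-2c}\int_{\{\varphi<\log r\}}|F|^2\geq C>0.$$
The value $C=+\infty$ is allowed.
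\end{Theorem}

Equality holds on the unit disc for $F\equiv1$ and $\varphi=\log|z|$. For $F\equiv1$ and general $D$ and $\varphi$, Lemma \ref{lem:positive} gives the lower bound $K_D(o)^{-1}$. This is the sharp form of a conjecture from \cite{DK}, which was first proved in all dimensions in \cite{GZeff}.

\section{Preparations}

We write $A^2(\Omega)$ for the space of square integrable holomorphic functions on $\Omega$.

\subsection{A consequence of H\"ormander's estimate}

The only $\bar\partial$ result we need is the following.

\begin{Lemma}[\cite{Hor,Dem82}; for this formulation see {\cite[Appendix]{Bl05}}]\label{lem:H}
Let $\Phi$ be a plurisubharmonic function with locally Lipschitz gradient on a pseudoconvex domain $\Omega$. Let $v\in L^2(\Omega,e^{-\Phi})$ be locally Lipschitz and orthogonal to every holomorphic function in $L^2(\Omega,e^{-\Phi})$. If $H\geq0$ is locally bounded and measurable, and $i\partial\bar v\wedge\bar\partial v\leq H\,i\partial\bar\partial\Phi$ almost everywhere, then
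$$\int_\Omega|v|^2e^{-\Phi}\leq\int_\Omega He^{-\Phi}.$$
\end{Lemma}

The cited theorem gives this bound for some solution $u$ of $\bar\partial u=\bar\partial v$, and $v$ is the solution of least norm. For Theorem \ref{thm:effect} we only need the case where $\Phi$ and $v$ are smooth.

Given a real function $\psi$ and a function $Y$ of one real variable, put
$$Q_Y(f,g):=Y(\psi)|f|^2-2Y'(\psi)\,\mathrm{Re}(f\bar g)+Y''(\psi)|g|^2.$$
This expression is linear in $Y$, and for real $s$,
\begin{equation}\label{equ:exp}
Q_Y(f,g)=|f+sg|^2e^{-s\psi}\qquad\text{when }Y(t)=e^{-st}.
\end{equation}

\begin{Lemma}\label{lem:Q}
Let $\Omega$ be a bounded pseudoconvex domain, and let $\psi$ be smooth, negative and plurisubharmonic near $\overline\Omega$. Let $Y$ be smooth on $(-\infty,0)$ with $Y>0$, $Y'<0$ and $Y'^2>YY''$. If $f,g\in A^2(\Omega)$ satisfy
\begin{equation}\label{equ:orth}
\int_\Omega\big(Y(\psi)f-Y'(\psi)g\big)\bar k=0\qquad\text{for all }k\in A^2(\Omega),
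\end{equation}
then $\int_\Omega Q_Y(f,g)\leq0$.
\end{Lemma}

\begin{proof}
Put $h=-\log Y$, $\Phi=h(\psi)$ and $v=f+h'(\psi)g$. The assumptions on $Y$ say that $h'>0$ and $h''>0$. Therefore
\begin{equation}\label{equ:two}
i\partial\bar\partial\Phi\geq h''(\psi)\,i\partial\psi\wedge\bar\partial\psi,\qquad
\bar\partial v=h''(\psi)\,g\,\bar\partial\psi.
\end{equation}
The function $\Phi$ is bounded, and $ve^{-\Phi}=Y(\psi)f-Y'(\psi)g$. So \eqref{equ:orth} is the orthogonality required in Lemma \ref{lem:H}. By \eqref{equ:two} we may take $H=h''(\psi)|g|^2$ there, which gives
$$\int_\Omega\big(|f+h'(\psi)g|^2-h''(\psi)|g|^2\big)Y(\psi)\leq0.$$
Since $h'Y=-Y'$ and $(h'^2-h'')Y=Y''$, the integrand is $Q_Y(f,g)$.
\end{proof}

\subsection{A sharp decomposition of holomorphic functions}

\begin{Proposition}\label{prop:split}
Let $\psi$ be a negative plurisubharmonic function on $D$, let $0<a<1$, and suppose that $\int_D|F|^2e^{-a\psi}<+\infty$. Then there is $\tilde F\in\mathcal O(D)$ satisfying \eqref{equ:main}.
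\end{Proposition}

\begin{proof}
Let
$$Y(t)=(1-a)+ae^{-t}-e^{-at}.$$
By strict convexity of the exponential, $Y(t)>0$ for all $t\neq0$. For $t<0$, direct computation gives
\begin{align}
-Y'(t)-aY(t)&=a(1-a)(e^{-t}-1)>0,\label{equ:Y1}\\
Y'(t)^2-Y(t)Y''(t)&=a(1-a)e^{-(1+a)t}\,Y(-t)>0.\notag
\end{align}
Thus $Y$ satisfies the assumptions of Lemma \ref{lem:Q}.

\smallskip
\emph{Step 1. The smooth case.} Let $\Omega\subset\subset D$ be a pseudoconvex domain, and assume that $\psi$ is smooth and negative near $\overline\Omega$. The weight $e^{-\psi}-1$ lies between two positive constants on $\Omega$. So the Riesz representation theorem gives $g\in A^2(\Omega)$ with
$$a(1-a)\int_\Omega g\bar k\,(e^{-\psi}-1)=-\int_\Omega F\bar k\,Y(\psi)\qquad\text{for all }k\in A^2(\Omega).$$
By \eqref{equ:Y1}, this is condition \eqref{equ:orth} for $g$ and $f:=F-ag$. Lemma \ref{lem:Q}, together with \eqref{equ:exp} for $s=0,1,a$, now yields
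$$(1-a)\int_\Omega|f|^2+a\int_\Omega|f+g|^2e^{-\psi}-\int_\Omega|F|^2e^{-a\psi}\leq0.$$
Put $\tilde F=(1-a)f$. Then $F-\tilde F=a(f+g)$, and the last inequality is \eqref{equ:main} on $\Omega$.

\smallskip
\emph{Step 2. The general case.} Exhaust $D$ by an increasing sequence of pseudoconvex domains $D_j\subset\subset D$. By convolution, choose smooth plurisubharmonic functions $\psi_j$ near $\overline{D_j}$ with $\psi\leq\psi_j<0$ and $\psi_j\to\psi$ pointwise. Step 1 gives $\tilde F_j\in\mathcal O(D_j)$ with
$$\frac1{1-a}\int_{D_j}|\tilde F_j|^2+\frac1a\int_{D_j}|F-\tilde F_j|^2e^{-\psi_j}\leq\int_D|F|^2e^{-a\psi}.$$
By Montel's theorem, a subsequence converges locally uniformly to some $\tilde F\in\mathcal O(D)$. Fatou's lemma gives \eqref{equ:main}.
\end{proof}

\subsection{Positivity of $C$}

The following fact is standard (compare \cite[Lemma 2.1]{Guan}).

\begin{Lemma}\label{lem:positive}
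We have $C>0$. If $F\equiv1$ and $c<+\infty$, then $C\geq K_D(o)^{-1}$.
\end{Lemma}

\begin{proof}
We may assume that $c<+\infty$. Then $J$ is an ideal of $\mathcal O_o$, and $(F,o)\notin J$ by the definition of $c$. By Krull's intersection theorem, $(F,o)\notin J+\mathfrak m^N$ for some $N$, where $\mathfrak m$ is the maximal ideal. Hence the affine subspace $F+J$ has positive distance from $0$ in the finite-dimensional space $\mathcal O_o/\mathfrak m^N$. The map $A^2(D)\to\mathcal O_o/\mathfrak m^N$ is continuous by Cauchy's estimates, so $C>0$.

If $F\equiv1$, then $J\subset\mathfrak m$. Every competitor $\tilde F$ then has $\tilde F(o)=1$, and so $\int_D|\tilde F|^2\geq K_D(o)^{-1}$.
\end{proof}

\section{Proofs of Theorem \ref{thm:effect} and Theorem \ref{thm:lower}}

\subsection{Proof of Theorem \ref{thm:effect}}

There is nothing to prove if $c=+\infty$, so let $c<+\infty$. Choose $q>p$ such that \eqref{equ:range} still holds with $q$ in place of $p$. Proposition \ref{prop:split} with $\psi=q\varphi$ and $a=1/q$ gives $\tilde F\in\mathcal O(D)$ such that
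$$(\tilde F-F,o)\in\mathcal I(q\varphi)_o,\qquad
\int_D|\tilde F|^2\leq\frac{q-1}q\int_D|F|^2e^{-\varphi}<C.$$
By the definition of $C$, the germ $(\tilde F-F,o)$ is not in $J$. This forces $q\leq2c$. Hence $p<2c$, and $(F,o)\in\mathcal I(p\varphi)_o$. Sharpness was shown after the statement. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We first prove an estimate on sublevel sets. Without its second term it is known; see \cite[Proposition 2.1]{Guan}, and compare \cite{BL,XZ}.

\begin{Proposition}\label{prop:level}
Let $\psi$ be a negative plurisubharmonic function on $D$ and let $T>0$. Put $\lambda=e^T$ and $\delta=\frac1T-\frac1{\lambda-1}>0$. If $\int_{\{\psi<-T\}}|F|^2<+\infty$, then there is $\tilde F\in\mathcal O(D)$ with
\begin{equation}\label{equ:level}
\int_D|\tilde F|^2+\delta\int_{\{\psi<-T\}}|\tilde F-F|^2e^{-\psi}\leq\lambda\int_{\{\psi<-T\}}|F|^2.
\end{equation}
\end{Proposition}

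\begin{proof}
Step 2 of the proof of Proposition \ref{prop:split} applies again, since the sets $\{\psi_j<-T\}$ lie in $\{\psi<-T\}$ and their indicator functions converge pointwise to that of $\{\psi<-T\}$. So it suffices to work on a pseudoconvex domain $\Omega\subset\subset D$, with $\psi$ smooth and negative near $\overline\Omega$. Put
$$Y(t)=\begin{cases}1-(1+t)e^{-t},&-T\leq t<0,\\ Te^{-t}-(\lambda-1),&t<-T.\end{cases}$$
(The first expression is $e^{-t}s(-t)e^{-u(-t)}$, where $(s,u)$ is the solution of the system of ODEs used in \cite{Guan}.) The function $Y$ is $C^1$, positive and strictly decreasing. On the two intervals, $Y'^2-YY''$ equals $e^{-t}(e^{-t}-1+t)$ and $T(\lambda-1)e^{-t}$ respectively, and both are positive. At $t=-T$ we use the right-hand value of $Y''$.

By the Riesz representation theorem, there is $\tilde F\in A^2(\Omega)$ such that
$$R:=(e^{-\psi}-1)\tilde F-\max\{e^{-\psi}-\lambda,0\}\,F$$
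satisfies $\int_\Omega R\bar k=0$ for all $k\in A^2(\Omega)$. Define $f$ and $g$ by
\begin{align*}
f&=-\tilde F,& f+g&=0&&\text{on }\{\psi\geq-T\},\\
f&=\frac{\tilde F-\lambda F}{\lambda-1},& f+g&=\frac{\tilde F-F}{T}&&\text{on }\{\psi<-T\}.
\end{align*}
On both sets $Y(\psi)f-Y'(\psi)g=R$, so \eqref{equ:orth} holds.

We check that the proof of Lemma \ref{lem:Q} still applies. The plurisubharmonic function $\Phi=-\log Y(\psi)$ has locally Lipschitz gradient, and $v=R/Y(\psi)$ is locally Lipschitz. Off $\{\psi=-T\}$ the functions $f$ and $g$ are holomorphic, so \eqref{equ:two} holds there. It also holds almost everywhere on $\{\psi=-T\}$, because $d\psi=0$ almost everywhere on a level set. Hence Lemma \ref{lem:H} gives $\int_\Omega Q_Y(f,g)\leq0$ as before.

On $\{\psi\geq-T\}$ we have $Q_Y(f,g)=(Y+2Y'+Y'')(\psi)\,|\tilde F|^2=|\tilde F|^2$. On $\{\psi<-T\}$, formula \eqref{equ:exp} and the inequality $\lambda<e^{-\psi}$ give
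\begin{align*}
Q_Y(f,g)&=\frac{|\tilde F-F|^2e^{-\psi}}T-\frac{|\tilde F-\lambda F|^2}{\lambda-1}\\
&=|\tilde F|^2-\lambda|F|^2+\Big(\frac{e^{-\psi}}T-\frac\lambda{\lambda-1}\Big)|\tilde F-F|^2\\
&\geq|\tilde F|^2-\lambda|F|^2+\delta|\tilde F-F|^2e^{-\psi}.
\end{align*}
Integrating, we obtain \eqref{equ:level} on $\Omega$.
\end{proof}

To prove Theorem \ref{thm:lower}, we may assume that $\int_{\{\varphi<\log r\}}|F|^2<+\infty$. Let $q>2c$, and apply Proposition \ref{prop:level} with $\psi=q\varphi$ and $T=-q\log r$. Since $e^{-\psi}$ is bounded outside $\{\psi<-T\}$, inequality \eqref{equ:level} shows that $(\tilde F-F,o)\in\mathcal I(q\varphi)_o\subset J$. Therefore
$$C\leq\int_D|\tilde F|^2\leq r^{-q}\int_{\{\varphi<\log r\}}|F|^2.$$
Letting $q$ decrease to $2c$ and using Lemma \ref{lem:positive} completes the proof. \qed

\section{Appendix: convexity of weighted Bergman kernels in the exponent}

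Inequality \eqref{equ:main} has a dual form, which explains the constant $\frac p{p-1}$. For $s\geq0$ and $z\in D$, put
$$\|f\|_s^2=\int_D|f|^2e^{-s\varphi},\qquad K_s(z)=\sup\{|f(z)|^2:\ f\in\mathcal O(D),\ \|f\|_s\leq1\}.$$

\begin{Proposition}
For each $z\in D$, the function $s\mapsto K_s(z)$ is convex on $[0,+\infty)$.
\end{Proposition}

\begin{proof}
Let $0\leq s_0<s_1$, $0<a<1$ and $s=(1-a)s_0+as_1$. Proposition \ref{prop:split} remains valid when every integrand is multiplied by $e^{-s_0\varphi}$. Indeed, we regularize $\varphi$ along with $\psi$, and adding the smooth plurisubharmonic function $s_0\varphi$ to $\Phi$ preserves \eqref{equ:two}.

Take $\psi=(s_1-s_0)\varphi$. Then every holomorphic $f$ with $\|f\|_s\leq1$ is a sum $f_0+f_1$ of holomorphic functions with
$$\frac{\|f_0\|_{s_0}^2}{1-a}+\frac{\|f_1\|_{s_1}^2}{a}\leq1.$$
By the Cauchy--Schwarz inequality,
$$|f(z)|^2\leq\big(K_{s_0}(z)^{1/2}\|f_0\|_{s_0}+K_{s_1}(z)^{1/2}\|f_1\|_{s_1}\big)^2\leq(1-a)K_{s_0}(z)+aK_{s_1}(z).$$
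Taking the supremum over $f$ proves the claim.
\end{proof}

If $p>1$ and $e^{-p\varphi}$ is not integrable near $o$, then $K_p(o)=0$. Convexity on $[0,p]$ then gives
$$\Big(\int_De^{-\varphi}\Big)^{-1}\leq K_1(o)\leq\Big(1-\frac1p\Big)K_D(o),$$
which is Corollary \ref{coro:effect} again.

\begin{thebibliography}{99}

\bibitem{BG} S. Bao and Q. Guan, $L^2$ extension and effectiveness of strong openness property, Acta Math. Sin. (Engl. Ser.) 38 (2022), 1949--1964.

\bibitem{Bern06} B. Berndtsson, Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains, Ann. Inst. Fourier (Grenoble) 56 (2006), 1633--1662.

\bibitem{Bern13} B. Berndtsson, The openness conjecture for plurisubharmonic functions, arXiv:1305.5781.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, A Sobolev mapping property of the Bergman kernel, Math. Z. 235 (2000), 1--10.

\bibitem{BL} B. Berndtsson and L. Lempert, A proof of the Ohsawa--Takegoshi theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

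\bibitem{Bl05} Z. B{\l}ocki, The Bergman metric and the pluricomplex Green function, Trans. Amer. Math. Soc. 357 (2005), 2613--2625.

\bibitem{Bl13} Z. B{\l}ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. 193 (2013), 149--158.

\bibitem{BrL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Chen} B.-Y. Chen, Lectures on Bergman theory (the first part), arXiv:2611.22347.

\bibitem{Dem82} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

\bibitem{Dem10} J.-P. Demailly, Analytic Methods in Algebraic Geometry, Higher Education Press, Beijing, 2010.

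\bibitem{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci. \'Ecole Norm. Sup. (4) 34 (2001), 525--556.

\bibitem{FJ} C. Favre and M. Jonsson, Valuations and multiplier ideals, J. Amer. Math. Soc. 18 (2005), 655--684.

\bibitem{Guan} Q. Guan, A sharp effectiveness result of Demailly's strong openness conjecture, Adv. Math. 348 (2019), 51--80.

\bibitem{GZ15} Q. Guan and X. Zhou, A proof of Demailly's strong openness conjecture, Ann. of Math. (2) 182 (2015), 605--616.

\bibitem{GZeff} Q. Guan and X. Zhou, Effectiveness of Demailly's strong openness conjecture and related problems, Invent. Math. 202 (2015), 635--676.

\bibitem{Hor} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, Acta Math. 113 (1965), 89--152.

\bibitem{JM} M. Jonsson and M. Musta\c{t}\u{a}, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier (Grenoble) 62 (2012), 2145--2209.

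\bibitem{NW} T. T. H. Nguyen and X. Wang, A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa--Takegoshi extension theorem, arXiv:2111.08422.

\bibitem{Tak25} M. Takakura, On the sharp $L^2$ estimates of Skoda division theorem, arXiv:2505.05938.

\bibitem{Tak26} M. Takakura, A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves, arXiv:2609.36420.

\bibitem{XZ} W. Xu and X. Zhou, Optimal $L^2$ extensions of openness type, arXiv:2202.04791.

\end{thebibliography}

\end{document}
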